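\documentclass[11pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem*{thmA}{Theorem A}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\bcalM}{\overline{\mathscr{M}}}
\newcommand{\calU}{\mathscr{U}}

\begin{document}

\title{Cycles of rational curves and maximal moduli on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

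\begin{abstract}
We give a short proof of the theorem of Chen and Gounelas that a projective K3 surface in
characteristic zero carries, for each $g>0$, curves of geometric genus $g$ and arbitrarily large
self-intersection whose normalisations vary in $g$ moduli. Like the original proof, ours starts from
the existence of infinitely many rational curves. The logarithmic Bogomolov--Miyaoka--Yau inequality
and the analysis of curve singularities are replaced by the fact that a non-constant rational function
on $\PP^1$ has a zero and a pole.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Completing a line of work which includes \cite{MM,BT,BHT,LL}, Chen, Gounelas and Liedtke \cite{CGL}
showed that every K3 surface in characteristic zero contains infinitely many rational curves. From
this, Chen and Gounelas \cite[Theorem A]{CG} deduced that it also contains curves of any given positive
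genus which have unbounded self-intersection and vary maximally in moduli. The purpose of this note is
to make that deduction elementary. The argument gives a slightly more precise statement, in that all
possible positive genera occur in the same linear systems.

\begin{thmA}
On any K3 surface $X$ in characteristic zero there are line bundles $L_n$ with $L_n^2\to\infty$ such
that, whenever
\[1\le g\le \tfrac12L_n^2+1,\]
the linear system $|L_n|$ contains an integral curve of geometric genus $g$ which deforms with maximal
moduli. In particular, for fixed $g>0$ there are such curves $C_n\subset X$ with $C_n^2\to\infty$.
\end{thmA}

Here an integral curve $C\subset X$ of geometric genus $g$ \emph{deforms with maximal moduli} if its
normalisation $C^\nu\to X$ is the restriction of $F$ to a fibre of $\pi$ in some diagram
\[
\xymatrix{
\mathcal{C}\ar[d]_{\pi}\ar[r]^{F} & X\\
T\ar[r]^{\phi} & \calM_g,
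}
\]
in which $T$ is an irreducible variety, $\pi$ is a smooth projective family of genus $g$ curves with
moduli map $\phi$, and both $T$ and $\phi(T)$ have dimension $g$.

Let us describe the proof and compare it with the one in \cite{CG}, whose overall plan we keep. One
looks for a stable map of genus one made out of rational curves, smooths it, and then raises the genus
one step at a time by gluing two points and smoothing again. Every family obtained in this way meets
the boundary of $\bcalM_g$, and this forces its moduli to vary. The smoothing goes back to Bogomolov
and Mumford. The difficulty is to find points to glue: the curves at hand might have only unibranch
singularities, and two of them might meet in a single point. In \cite[Propositions 3.4, 3.5]{CG} this
is excluded, for large intersection numbers, by combining the logarithmic Bogomolov--Miyaoka--Yau
inequality with Orevkov--Zaidenberg estimates for the Chern numbers of a log resolution.

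We prove neither of those propositions, and use two observations instead. First, as $\Pic(X)$ is
finitely generated, some non-constant rational function $u$ on $X$ has all its zeros and poles along
rational curves. On the normalisation of all but finitely many rational curves, $u$ is non-constant,
so it has a zero and a pole, and these are \emph{different} points. Thus infinitely many rational
curves run from one fixed rational curve to another, and any two of them close up to a cycle, however
singular they are. This settles genus one. Second, in positive genus the general member of our family
is immersed, by the Arbarello--Cornalba Lemma. Each of its singular points therefore has at least two
branches, and the induction continues until the curve is smooth.

Apart from basic facts on surfaces and moduli spaces, we quote two results, both of which are also
inputs to \cite{CG}: the existence of infinitely many rational curves (Theorem \ref{thm:rational}) and
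the usual lower bound for the dimension of the space of stable maps (Theorem \ref{thm:lower}).

For applications of Theorem A to constant cycle curves and symmetric differentials we refer to
\cite{CG}. Maximal variation of the smooth members of an ample base point free linear system is known
by other methods \cite{DH,Bakker}, and \cite{CG2} contains recent results on the complementary question
of isotrivial families.

\medskip
\noindent\textbf{Notation.} We fix a projective K3 surface $X$ over an algebraically closed field of
characteristic zero, and an ample divisor $H$ on it. The normalisation of an integral curve
$C\subset X$ is written $\nu:C^\nu\to X$, and $C$ is \emph{rational} if $C^\nu\cong\PP^1$. Curves in
$|L|$ have arithmetic genus $p_a(L)=\frac12L^2+1$, so $C^2\ge-2$ for every integral curve $C$. A
\emph{cycle} is a nodal curve whose components are smooth and rational and whose dual graph is a
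circle.

\section{Deformations of birational stable maps}\label{sec:def}

This section reduces Theorem A to the existence of cycles on $X$. The deformation theory is classical
(cf.\ \cite[\S 13.2]{Huy}, \cite[\S 2]{CGL}, \cite[\S 2]{CG}), and we set it up in the form we need.

Call a stable map $f:\Gamma\to X$ \emph{birational} if it contracts no component and the divisor
$f_*\Gamma$ is reduced. For a non-trivial line bundle $L$, let $\bcalM_g(X,L)$ be the space of stable
maps of arithmetic genus $g$ with $f_*\Gamma\in|L|$, and let
\[\calU_g(L)\subset\bcalM_g(X,L)\]
be the open subset of birational maps, with its reduced structure. These maps have no automorphisms, so
$\calU_g(L)$ is a quasi-projective scheme with a universal family. For $g\ge1$, stabilising the domain
gives a morphism
\[\phi:\calU_g(L)\longrightarrow\bcalM_g\]
to the coarse moduli space, where for $g=1$ we mean the $j$-invariant, with values in
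$\bcalM_1=\PP^1$. If $\Gamma$ has a non-separating node, then $\phi([f])$ lies in the boundary
$\bcalM_g\setminus\calM_g$.

\begin{Definition}
A \emph{maximal family} of genus $g\ge1$ in $|L|$ is an irreducible locally closed subvariety
$T\subset\calU_g(L)$ whose members have smooth domain and for which $\dim T=\dim\phi(T)=g$.
\end{Definition}

Each member of a maximal family is the normalisation of its image. The universal family over $T$ then
shows that this image is an integral curve of geometric genus $g$ which deforms with maximal moduli.

\begin{Theorem}[{\cite[Proposition 2.1]{HK}, see also \cite[Theorem 2.11]{CGL}}]\label{thm:lower}
If $M$ is an irreducible component of $\bcalM_g(X,L)$, then $\dim M\ge g$.
\end{Theorem}

This statement is unaffected by extension of algebraically closed fields, so the complex case gives it
over any such field of characteristic zero. The opposite bound is due to Arbarello and Cornalba (see
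\cite[\S XXI.9]{ACG} or \cite{DS}), and we recall its proof.

\begin{Lemma}\label{lem:ac}
Let $g\ge0$ and let $T\subset\calU_g(L)$ be an irreducible locally closed subvariety whose members have
smooth domain. Then $\dim T\le g$. If $\dim T=g\ge1$, the general member of $T$ is unramified.
\end{Lemma}

\begin{proof}
We may assume $T$ smooth. The morphism $T\to|L|$ taking a map to its image is injective, so by generic
smoothness its differential is injective at a general point $[f:C\to X]$. A non-zero tangent vector to
$T$ at $[f]$ defines a section of the normal sheaf $N_f=f^*T_X/T_C$. Over the smooth locus of $f(C)$
this section is the first order displacement of the image curve, so it is not torsion. Let $Z$ be the
divisor of zeros of $df$. As $K_X=0$, the quotient of $N_f$ by its torsion is $\omega_C(-Z)$, whence
\[\dim T\le h^0(C,\omega_C(-Z))\le g.\]
If $g\ge1$ then $\omega_C$ has no base points, so $\dim T=g$ forces $Z=0$.
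\end{proof}

The next statement is the Bogomolov--Mumford smoothing argument, which appears in a similar form in
\cite[Propositions 2.7, 2.9]{CG}.

\begin{Proposition}\label{prop:smooth}
Let $g\ge1$ and let $W\subset\calU_g(L)$ be an irreducible locally closed subvariety such that
\begin{enumerate}
\item the domain of every member of $W$ is singular and has no separating node, and
\item $\dim\phi(W)\ge g-1$.
\end{enumerate}
Then there is a maximal family of genus $g$ in $|L|$.
\end{Proposition}

\begin{proof}
Choose an irreducible component $M$ of $\calU_g(L)$ containing $W$. Let $\Gamma$ be the domain of a
general member of $M$, let $G$ be its dual graph, and let $g_1,\ldots,g_r$ be the geometric genera of
its components. After replacing a dense open subset of $M$ by a finite cover, restriction to the
normalised components defines a morphism to a product $\prod_i\calU_{g_i}(L_i)$. Its fibres are finite,
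because only finitely many pairs of distinct points on the normalisation of a reduced curve have the
same image, so that there are finitely many ways to glue. Theorem \ref{thm:lower} and Lemma
\ref{lem:ac} now give
\[g\le\dim M\le g_1+\cdots+g_r=g-b_1(G).\]
Hence $\dim M=g$ and $G$ is a tree, which means that every node of $\Gamma$ is separating. But a
separating node specialises to a separating node, and the members of $W$ have none. So $\Gamma$ is
smooth.

The closure of $\phi(M)$ is thus irreducible and not contained in the boundary of $\bcalM_g$. It
contains $\phi(W)$, which lies in the boundary by (1). Therefore $\dim\phi(M)>\dim\phi(W)\ge g-1$, and
the members of $M$ with smooth domain form a maximal family.
\end{proof}

\begin{Corollary}\label{cor:allgenera}
Let $f:\Gamma\to X$ be a birational stable map from a cycle and put $L=\OO_X(f_*\Gamma)$. Then there is
a maximal family of genus $g$ in $|L|$ for every $1\le g\le p_a(L)$.
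\end{Corollary}

\begin{proof}
For $g=1$, apply Proposition \ref{prop:smooth} to the point $W=\{[f]\}$.

Suppose that $T$ is a maximal family of genus $g$ in $|L|$, with $1\le g<p_a(L)$. By Lemma \ref{lem:ac}
we may shrink $T$ so that all its members $h:C\to X$ are unramified. Such an $h$ cannot be injective,
for it would then be a closed embedding and we would have $g=p_a(L)$. Gluing two distinct points of $C$
with the same image, we obtain a point of the locally closed subset $\Delta\subset\calU_{g+1}(L)$ of
maps whose domain is irreducible with exactly one node.

Consequently the preimage of $\phi(\Delta)$ under the gluing morphism $\calM_{g,2}\to\bcalM_{g+1}$
projects onto a subset of $\calM_g$ containing $\phi(T)$. The gluing morphism has finite fibres, so some
irreducible component $W$ of $\Delta$ has $\dim\phi(W)\ge g$. Proposition \ref{prop:smooth} gives a
maximal family of genus $g+1$ in $|L|$, and we conclude by induction.
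\end{proof}

\section{Cycles of rational curves}\label{sec:cycles}

It remains to find cycles whose images have large self-intersection. We draw their components from the
following theorem, which gives no information on the singularities of the curves or on how they meet.

\begin{Theorem}[{\cite[Theorem A, case $g=0$]{CGL}}]\label{thm:rational}
The set of rational curves on $X$ is infinite.
\end{Theorem}

On the other hand, for every $d$,
\begin{equation}\label{eq:finite}
\text{only finitely many rational curves $R\subset X$ have $HR\le d$.}
\end{equation}
Indeed there are finitely many effective classes of degree at most $d$, and each contains finitely many
rational curves by the case $g=0$ of Lemma \ref{lem:ac}.

\begin{Definition}
Let $A,B,R\subset X$ be three distinct rational curves. We say that $R$ \emph{joins} $A$ to $B$ if there
are points $p\ne q$ of $R^\nu$ with $\nu(p)\in A$ and $\nu(q)\in B$.
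\end{Definition}

Note that $\nu(p)=\nu(q)$ is allowed. The following lemma is the key step of the paper.

\begin{Lemma}\label{lem:join}
Every infinite set $S$ of rational curves on $X$ contains two curves $A\ne B$ such that infinitely many
members of $S$ join $A$ to $B$.
\end{Lemma}

\begin{proof}
Since $\Pic(X)$ is finitely generated, the classes of the members of $S$ satisfy a non-trivial linear
relation. In other words, there is a non-constant rational function $u$ on $X$ with
\[\operatorname{div}(u)=P-Q,\]
where $P$ and $Q$ are effective, have no common component, and have all their components in $S$.

Let $R\in S$ not be a component of $P+Q$, so that $u$ restricts to a rational function on $R$. If the
restriction is a constant $c$, then $R$ is a component of the divisor of zeros of $u-c$. That divisor is
linearly equivalent to $Q$, so $HR\le HQ$. By \eqref{eq:finite} this happens for only finitely many
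$R$.

For each of the remaining curves $R$, the function $\nu^*u$ on $R^\nu\cong\PP^1$ is non-constant, so it
has a zero $p$ and a pole $q\ne p$. As $1/u$ is regular outside $P$ and $u$ is regular outside $Q$, we
have $\nu(p)\in P$ and $\nu(q)\in Q$. Thus $R$ joins a component of $P$ to a component of $Q$, and one of
the finitely many pairs of components occurs for infinitely many $R$.
\end{proof}

The next lemma will make the self-intersection of our cycles large. A version of it is established in
the proof of \cite[Theorem A]{CG}, also starting from a linear relation among rational curves.

\begin{Lemma}\label{lem:unbounded}
If $S$ is an infinite set of rational curves on $X$, then the intersection numbers $RR'$ of distinct
curves $R,R'\in S$ are unbounded.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:join}, some $R_0\in S$ meets five other curves $R_1,\ldots,R_5\in S$. The effective
divisor $N=2R_0+R_1+\cdots+R_5$ satisfies
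\[N^2\ge 4R_0^2+4\sum_{i=1}^5R_0R_i+\sum_{i=1}^5R_i^2\ge-8+20-10>0.\]
By Riemann--Roch, $mN\sim H+E$ for some $m>0$ and some effective divisor $E$. Then $mNR\ge HR$ for all
$R\in S$ not contained in $E$, so $NR$ is unbounded on $S$ by \eqref{eq:finite}. Hence so is $R_iR$ for
some $0\le i\le5$.
\end{proof}

\begin{Proposition}\label{prop:cycles}
For every integer $n$ there is a birational stable map $f:\Gamma\to X$ from a cycle with
$(f_*\Gamma)^2\ge n$.
\end{Proposition}

\begin{proof}
By Theorem \ref{thm:rational} and Lemma \ref{lem:join}, there are rational curves $A\ne B$ for which the
set $S$ of rational curves joining $A$ to $B$ is infinite. By Lemma \ref{lem:unbounded} we can choose
$R\ne R'$ in $S$ with $2RR'\ge n+8$. Let $p\ne q$ in $R^\nu$ and $p'\ne q'$ in $(R')^\nu$ be points such
that $p,p'$ map to $A$ and $q,q'$ map to $B$.

Starting from the disjoint union of $R^\nu$ and $(R')^\nu$, connect $p$ to $p'$ as follows.
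\begin{itemize}
\item If $p$ and $p'$ have the same image in $X$, glue $p$ to $p'$.
\item If not, choose points $a,a'\in A^\nu$ over their respective images. Then $a\ne a'$, and we add the
component $A^\nu$, gluing $p$ to $a$ and $p'$ to $a'$.
\end{itemize}
Connect $q$ to $q'$ in the same way, with $B$ in place of $A$. Every component has been glued at exactly
two distinct points, and the result is a cycle $\Gamma$ with two, three or four components.

Glued points have the same image in $X$, so the normalisation maps induce a morphism $f:\Gamma\to X$.
It contracts no component, and $f_*\Gamma$ is reduced because $R,R',A,B$ are distinct. So $f$ is a
birational stable map. Finally $f_*\Gamma$ has at most four components, each of square at least $-2$,
and $R,R'$ are among them. Therefore
\[(f_*\Gamma)^2\ge2RR'-8\ge n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem A]
For each $n$, take $f:\Gamma\to X$ as in Proposition \ref{prop:cycles} and set $L_n=\OO_X(f_*\Gamma)$,
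so that $L_n^2\ge n$. By Corollary \ref{cor:allgenera} there is a maximal family of genus $g$ in $|L_n|$
for every $1\le g\le\frac12L_n^2+1$. The image of any of its members is an integral curve in $|L_n|$ of
geometric genus $g$ which deforms with maximal moduli. A fixed $g>0$ lies in this range for all
$n\ge2g-2$, which gives the last assertion.
\end{proof}

\end{document}
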